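# Solitary vortices below the onset of sheared electroconvection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a sheared, electrically driven fluid film show isolated vortices above the onset of convection. We prove that solitary vortices occur as exact steady solutions, and that they exist far below onset, where the conduction state is linearly stable. The proof applies to the narrow-gap limit of the annulus, at large Reynolds number and small Prandtl-like number. It retains the nonlocal electrostatics, the no-slip edges and every nonlinear term. Each state is a single vortex with one sign of excess vorticity. It decays exponentially along the film, at a rate independent of the distance to the next vortex, and its thickness varies as the $-1/3$ power of the electrical forcing.

---

A uniformly driven medium can confine its response to one small region. This happens in vibrated granular layers [1], in convecting mixtures [2] and in plane Couette flow [3]. Tsai, Morris and Daya [4] found an extreme example in simulations of an annular smectic film under a radial voltage and a Couette shear: the convection pattern collapses to one or two vortices of a single handedness. These states appeared only above onset, and the cause of their localization was left open. Later work has continued rotating and modulated waves numerically [5] and proved global regularity for related models [6]. To our knowledge, no localized state of this system has been obtained analytically. In this Letter we construct solitary vortices rigorously, identify what localizes them, and show that they persist down to an arbitrarily small fraction of the critical forcing.

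We use the model of Refs. [4,7] in the limit of radius ratio $\alpha\to1$. The film is then a straight strip of width $d$ between coplanar plate electrodes [8], which differ in voltage by $V$ and in speed by $\Delta U$. With two-dimensional density $\rho_s$, viscosity $\eta_s$ and conductivity $\sigma_s$, the usual parameters are

$$\mathcal R=\frac{\epsilon_0^2V^2}{\sigma_s\eta_s},\qquad \mathcal P=\frac{\epsilon_0\eta_s}{\rho_s\sigma_s d},\qquad \mathcal Re=\frac{\rho_s d\,\Delta U}{\eta_s}.$$

We measure length, speed and potential in units of $d/2$, $\Delta U/2$ and $V/2$, and put

$$\nu=4/\mathcal Re,\qquad S=\mathcal P\,\mathcal Re,\qquad w=(S/\mathcal R)^{1/3},\qquad J=\nu/w^3 .$$

In the frame moving at the mean speed of the edges, the film $|y|<1$ obeys

$$(\partial_t+\mathbf u\cdot\nabla)\mathbf u+\nabla p=\nu\Delta\mathbf u-Jq\nabla\psi,\qquad \nabla\cdot\mathbf u=0,\qquad S(\partial_t+\mathbf u\cdot\nabla)q=\Delta\psi .\tag{1}$$

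The charge is $q=\Lambda\psi$, where $\Lambda=(-\Delta)^{1/2}$ acts on the whole plane. We have $\psi=\mp1$ for $\pm y\ge1$, and $\mathbf u=(\pm1,0)$ at $y=\pm1$. All fields have period $L$ in $x$.

The conduction state has $\mathbf u=(y,0)$, $\psi=-y$ and $q_y=-W$, where $W=2/(\pi\rho)$ and $\rho=1-y^2$. We write $\mathbf u=(y-\phi_y,\phi_x)$ and $\omega=-\Delta\phi$. The perturbed potential $\chi$ vanishes for $|y|\ge1$, and the perturbed charge is $\theta=\Lambda\chi$. Steady states satisfy

$$\mathbf u\cdot\nabla\omega-\nu\Delta\omega=J(T_1+T_2),\qquad T_1=-(\theta-W\chi)_x,\quad T_2=\theta_x\chi_y-\theta_y\chi_x,\tag{2}$$

$$Sy\theta_x-\Delta\chi=S\,(W\phi_x+\phi_y\theta_x-\phi_x\theta_y),\tag{3}$$

with $\phi=\phi_y=0$ at the edges. We seek solutions with $\phi$ even and $\chi$ odd under $(x,y)\to(-x,-y)$. This symmetry makes the pressure periodic.

**Theorem.** *There are absolute constants $L_0,C_0,\gamma>0$ with the following property. Fix $L\ge L_0$ and $S\ge S_0(L)$. Suppose that*

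$$C_1\,\mathcal Re^{3/4}\le \mathcal R/S\le C_1^{-1}\,\mathcal Re^{5/6},\tag{4}$$

*where $C_1=C_1(L,S)$ is sufficiently large.*

*(i) Every normal mode of the conduction state decays, at this and all smaller values of $\mathcal R$.*

*(ii) Equations (1) have an $x$-dependent steady solution with $\phi\in H^4$ and $\chi\in H^2$ on the film.*

*(iii) Take any sequence of these solutions with $\mathcal R/\mathcal Re^{3/4}\to\infty$ and $\mathcal R/\mathcal Re^{5/6}\to0$, and put $Y=y/w$. Along a subsequence, and up to additive constants,*

$$w^{-2}\left(\tfrac12y^2-\phi\right)\to\tfrac12Y^2-A(x)\ \text{ in }C^1_{\rm loc},\qquad w^{-1}\omega\rightharpoonup\Omega\left(A(x)-\tfrac12Y^2\right)\ \text{ in }L^2_{\rm loc}.$$

*Here $\Omega$ is strictly increasing, while $A$ is even and decreases strictly from $x=0$ to $A(L/2)=0$. The excess circulation per unit length, $N(x)=\int[\Omega(A-Y^2/2)-\Omega(-Y^2/2)]\,dY$, is nonnegative, and*

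$$A(x)+N(x)\le C_0\,A(1)\,e^{-\gamma|x|},\qquad 1\le|x|\le L/2.\tag{5}$$

Each period therefore holds one vortex, whose length stays bounded however large $L$ is. By (i), the critical value obeys $\mathcal R_c\ge S\,\mathcal Re^{5/6}/C_1$. The vortices thus exist down to $\mathcal R/\mathcal R_c=O(\mathcal Re^{-1/12})$.

Physically, a vortex displaces charge, and the applied field exerts a torque on that charge in the sense of the rotation. At large $\mathcal Re$ this torque need only balance viscosity on average over each closed streamline. We first compute the torque, then solve the averaged problem, and finally show that its solutions persist in (1).

Below, $\|\cdot\|$ is the $L^2$ norm, taken over all $y$ in the case of $\theta$, and $\|\chi\|_s=\|\Lambda^s\chi\|$. Wavenumbers $k$ are multiples of $\kappa=2\pi/L$. Operators act on a Fourier coefficient $g_k(y)$ with $\partial_x=ik$. Constants implied by $\lesssim$ and $\asymp$ may depend on $L$ and $S$ unless we say otherwise.

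We begin with the response of the charge to one Fourier mode.

**Lemma 1.** *For $k\ne0$ and $\Re\sigma\ge0$, the equation*

$$S(\sigma+iky)\theta-\Delta\chi=g,\qquad|y|<1,\tag{6}$$

*has a unique solution $\chi\in H^2\cap H_0^1$, and $|k|\|\theta\|\lesssim\|g\|$.*

*Proof.* Test (6) with $\chi$. Since $\|\nabla\chi\|=\|\theta\|$ and the commutator $[y,\Lambda]$ has norm one,

$$\|\theta\|^2\le\|g\|\|\chi\|+\tfrac12|k|S\|\chi\|^2.\tag{7}$$

Because $|k|\|\chi\|\le\|\theta\|$, this settles $|k|\ge S$.

For the other modes, recall that $\Lambda\chi$ is minus the normal derivative of the decaying solution of $(\partial_y^2+\partial_z^2-k^2)\tilde\chi=0$ in $z>0$ with boundary value $\chi$. This equation separates in the elliptic coordinates $y=\cosh\xi_1\cos\xi_2$, $z=\sinh\xi_1\sin\xi_2$. Hence $\sin\xi_2\,\Lambda$ is a positive function of the Dirichlet operator $\mathcal M=-\partial_{\xi_2}^2+k^2\sin^2\xi_2\ge1$ on $(0,\pi)$. It follows that $\langle\mathcal M\chi,\theta\rangle\ge\|\chi\|_{1/2}^2$.

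Now $-\rho\Delta=\mathcal M-y\partial_y$, and Fourier transformation in $y$ gives $-\Re\langle y\chi',\theta\rangle=\frac12k^2\|\chi\|_{-1/2}^2\ge0$. Testing (6) with $\rho\theta$ therefore yields $|k|\|\chi\|^2\le\|g\|\|\theta\|$. With (7), we obtain $\|\theta\|\le(1/|k|+S/2)\|g\|$. Existence follows from the Fredholm alternative. ∎

For (i), and nowhere else, we use the known resolvent bound for no-slip Couette flow [9–11]. If $|k|\ge\kappa$, $\Re\sigma\ge0$ and $\nu$ is small, then solutions of $(\sigma+iky-\nu\Delta)\omega=g$ with $\phi=\phi'=0$ at $y=\pm1$ obey

$$|k|\,\|\nabla\phi\|\lesssim\nu^{-1/6}\|g\| .$$

Reference [10] covers $|k|\ge1$, and Ref. [11] the remaining bounded range.

For a normal mode with $\Re\sigma\ge0$ and $k\neq0$, Lemma 1 and Hardy's inequality give $\|T_1\|\lesssim|k|\|\theta\|\lesssim|k|\|\nabla\phi\|$. Hence $\|\nabla\phi\|\lesssim J\nu^{-1/6}\|\nabla\phi\|$. The upper bound in (4) gives $J\nu^{-1/6}\lesssim1/C_1$, so the mode vanishes. At $k=0$ the velocity and the charge relax independently. This proves (i).

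A thin vortex acts on the rest of the film as a line of vorticity $N(x)$ on $y=0$. Its stream function on that line is $A=G*N$. Here $G$ is the periodization of $(2\pi)^{-1}\ln\coth(\pi|x|/4)$, with multiplier

$$\hat G(k)=\frac{\tanh k}{2k}=\sum_{j\ge0}\frac1{k^2+(j+\frac12)^2\pi^2}.\tag{8}$$

Off the line, the stream function $\mathcal EA$ has coefficients $A_kE_k(y)$, where $E_k=\sinh k(1-|y|)/\sinh k$. Insert $\phi=\mathcal EA$ in the linearization of (3). The resulting torque $T_1$ on $y=0$ has the form

$$F[A]=-(K*A)'',$$

where the kernel $K$ is real and even by symmetry.

The construction rests on a shape property of these two kernels. Call an even periodic function $A$ *peaked* if it is a nondecreasing convex function of $\cos\kappa x$. Equivalently, $z_A=-A'/\sin\kappa x$ is nonnegative and nonincreasing on $(0,L/2)$.

Regard $z_A$ as a zonal function on the three-sphere, with polar angle $\kappa x$. Expansion in the characters $\sin n\kappa x/\sin\kappa x$ gives

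$$z_{K*A}=z_K\star z_A,\tag{9}$$

where $\star$ is a positive multiple of spherical convolution. Reflection in the plane bisecting two points shows that $\star$ preserves decreasing zonal functions. Convolutions of peaked functions are therefore peaked. Each term of (8) has a peaked kernel, proportional to $\cosh[(j+\frac12)\pi(L/2-|x|)]$. So $G$ is peaked, and $z_G\asymp x^{-2}$.

**Lemma 2.** *For $S\ge S_0(L)$, the kernel $K$ is peaked and $z_K\asymp z_G$. The operator $F$ has order one on Sobolev and Hölder spaces.*

*Proof.* Until the last paragraph, constants depend only on $L$. Let $k>0$ and $\varepsilon=1/(kS)$. In the film $-\Delta\chi=\Lambda\theta$, so we compare (6) at $\sigma=0$ with the equation $(ikSy+\Lambda)\Theta=g$ on the whole line. With $\Lambda(\eta)=(k^2+\eta^2)^{1/2}$, its solution is

$$\hat\Theta(\eta)=\varepsilon\int_\eta^\infty\exp\Big(-\varepsilon\int_\eta^{\eta'}\Lambda\Big)\hat g(\eta')\,d\eta'.\tag{10}$$

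The inner integral exceeds both $k|\eta'-\eta|$ and $|\eta'-\eta|^2/4$. This operator thus has norm $\lesssim\min(\varepsilon^{1/2},1/k)$ on $L^2$. Its norms from $L^2$ to $L^\infty$ and from $L^1$ to $L^2$ are $\lesssim\varepsilon^{3/4}$.

Let $\vartheta(y)$ be a smooth even cutoff supported inside the film and equal to one for $|y|\le\frac12$. Then $\vartheta\theta$ solves the whole-line equation with source $\vartheta g+[\Lambda,\vartheta]\theta$. The $L^2$ and $L^\infty$ bounds give

$$\|\vartheta\theta\|_{-1/2}\lesssim\varepsilon^{5/8}(\|g\|+\|\theta\|).$$

Testing (6) with $(1-\vartheta)\chi/y$ and taking the imaginary part gives $\Re\langle\theta,(1-\vartheta)\chi\rangle\lesssim\varepsilon(\|g\|+\|\theta\|)\|\chi\|$. These two estimates control $\langle\theta,\chi\rangle=\|\chi\|_{1/2}^2$. With (7), for small $\varepsilon$, they imply

$$\|\theta\|\lesssim\|g\|,\qquad\|\theta\|_{-1/2}=\|\chi\|_{1/2}\lesssim\varepsilon^{5/8}\|g\|.\tag{11}$$

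By definition, $\hat K=S[\theta(0)-W_0\chi(0)]$ for $g=WE_k$, where $W_0=W(0)$. On the whole line, the corresponding quantity is

$$\Theta(0)-W_0\Lambda^{-1}\Theta(0)=\frac1{2\pi}\int\Gamma\hat g\,d\eta,\qquad \Gamma'/\varepsilon+\Lambda\Gamma=1-W_0/\Lambda .$$

From (10), $|\Gamma|\lesssim\min(\varepsilon^{1/2},1/|\eta|)$, so $\|\Gamma\|\lesssim\varepsilon^{1/4}$. Differentiate the equation for $\Gamma$, using $|\Lambda^{(n)}|\lesssim k^{1-n}$ and $\int|(1/\Lambda)^{(n)}|\lesssim k^{-n}$. The same operator bounds give, by induction,

$$\|\Gamma^{(n)}\|\lesssim\varepsilon^{3/4}k^{1-n},\qquad n\ge1.\tag{12}$$

The source for $\vartheta\theta$ can be written as

$$W_0(1+y^2+y^4)e^{-k|y|}+y^6g_1+yg_2+g_3 .$$

Here $\|g_1\|\lesssim1$. The term $yg_2=\vartheta W(E_k-e^{-k|y|})$ has $\|g_2\|\lesssim e^{-k}$, and $g_3$ is the part of $[\Lambda,\vartheta]\theta$ in $|y|<\frac14$. The kernels of $\Lambda^{\pm1}$ are smooth and exponentially decaying away from the origin. By (11), both $\|g_3\|$ and $\chi(0)-\Lambda^{-1}(\vartheta\theta)(0)$ are then $O(\varepsilon^{5/8}e^{-k/8})$. By (12), the explicit first term determines $\hat K$ up to $O(S^{3/8}k^{-23/4})$.

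To evaluate that term, put $\eta=k\xi$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $d\tau=\langle\xi\rangle d\xi$ in (10). The result is

$$\frac{W_0}{2\pi}\sum_{i=0}^1\sum_{j=0}^2\frac{(-W_0)^i}{k^{i+2j}}\int_0^\infty e^{-k\tau/S}r_{ij}(\tau)\,d\tau,$$

where $r_{ij}$ is the convolution in $\tau$ of $\langle\xi\rangle^{-1-i}$ with $2\langle\xi\rangle^{-1}(-\partial_\xi^2)^j\langle\xi\rangle^{-2}$. Since $\langle\xi\rangle^2\asymp1+|\tau|$, we have $r_{00}\asymp(1+\tau)^{-1/2}$. All the other $r_{ij}$ are $O((1+\tau)^{-1})$. For $i=0$ this uses the fact that the second factor has zero integral.

Each negative power of $k$ is a Laplace transform. The sum is therefore $\int_0^\infty e^{-kt}P(t)\,dt$, with

$$P(t)=\frac{W_0S}{2\pi}r_{00}(St)+O\big((1+t)^4\ln(2+St)\big).$$

For large $S$ and $t\le S^{1/10}$, this gives $P\asymp S(1+St)^{-1/2}>0$. Larger $t$ contribute exponentially little, so

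$$\hat K(k)=\int_0^{S^{1/10}}e^{-kt}P(t)\,dt+O(S^{3/8}k^{-23/4}).\tag{13}$$

The multiplier $e^{-|k|t}$ has a peaked kernel, proportional to $\sinh\kappa t/(\cosh\kappa t-\cos\kappa x)$. The range $1\le t\le2$ alone contributes $\gtrsim S^{1/2}$ to the first two derivatives of $K$ with respect to $\cos\kappa x$. The remainder contributes $O(S^{3/8})$, because these derivatives of $\cos n\kappa x$ are bounded by $n^4$. Thus $K$ is peaked. For fixed $S$, (13) also gives $z_K\asymp x^{-2}$, and it shows that $\hat K$ is a symbol of order $-1$ plus a smoothing term. ∎

We can now state the averaged problem. Let $\mathcal A$ be the space of even, zero-mean periodic functions in $H^{8/5}$. For $A\in\mathcal A$, both $A'$ and $F=F[A]$ are continuous. For $s<A(x)$, let $\mathcal I$ be the component of $\{A>s\}$ that contains $x$, and define

$$m(x,s)=\frac{\int_{\mathcal I}F\,(A-s)^{1/2}dx'}{\int_{\mathcal I}(A-s)^{1/2}dx'},\qquad D(x)=\int_{-\infty}^\infty m\big(x,A(x)-\tfrac12Y^2\big)\,dY.\tag{14}$$

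Thus $m$ is the mean torque inside the streamline $A-Y^2/2=s$. We shall see that it equals $d\Omega/ds$, a forced version of the Prandtl–Batchelor condition [12]. Set

$$N'=DA',\qquad \mathcal N(A)=G*N-\text{mean}.\tag{15}$$

The averaged problem is $A=\mathcal N(A)$.

Since $F$ has zero mean, $|m|\lesssim(1+|s|)^{-1}$ on bounded sets of $\mathcal A$. So $D$ is bounded, and $\mathcal N$ maps bounded sets into bounded sets of $H^2$. At each regular value $s$, the function $m$ depends continuously on $A$, and almost every $s$ is regular. Hence $\mathcal N$ is continuous and compact. It is homogeneous of degree $5/2$.

**Lemma 3.** *There is a bounded open set $\mathcal U\subset\mathcal A$ on which $\mathrm{Id}-\mathcal N$ has Leray–Schauder degree $-1$. Every fixed point in $\mathcal U$ is peaked, with $z_A>0$, and has $m=m(s)$ positive and increasing.*

*Proof.* Let $\ell(A)=\int A\cos\kappa x\,dx$. For $0\le t\le1$, define $\mathcal N_t$ by replacing $D$ with $D_t=tD+(1-t)|\ell(A)|^{3/2}$. Let $\Sigma$ be the set of pairs $(A,t)$ with $A=\mathcal N_t(A)$ nonzero and peaked. We show that $\Sigma$ is compact and isolated from all other fixed points.

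First, we have $m(x,s)=m(x',s)$ for $s<\min_{[x,x']}A$, so $D\in C^{1/2}$. Since $G$ gains one derivative, fixed points that are bounded in $\mathcal A$ are bounded in $C^{5/2}$.

Next, suppose that $A$ decreases strictly on $(0,L/2)$, and shift it to have range $[0,H]$. Then $m$ is independent of $x$ and $D=f'(A)$, where

$$f(0)=0,\qquad f'(a)=\sqrt2\int_{-\infty}^a\frac{m(s)\,ds}{\sqrt{a-s}},\qquad f''(a)=\sqrt2\int_{-\infty}^a\frac{m'(s)\,ds}{\sqrt{a-s}}.\tag{16}$$

Put $I(s)=\int(A-s)_+^{1/2}dx$ and $B=\int_0^xF=z_{K*A}\sin\kappa x$. Regard $x\in[0,L/2]$ and $B$ as functions of the level $a=A(x)$. Integration by parts and differentiation of (14) give

$$mI=\int_0^HB\,(a-s)_+^{-1/2}da,\qquad m'I=-\int_0^{x(s)}\frac{F-m}{\sqrt{A-s}}\,dx,\tag{17}$$

with $x(s)=L/2$ for $s<0$. For $s\ge0$ we also have $I=\int_0^Hx\,(a-s)_+^{-1/2}da$.

On $\Sigma$, (9) shows that $z_A$ and $z_{K*A}$ are $\gtrsim\ell(A)$, and that $B/x$ is strictly decreasing. Hence $m>0$. Moreover, $\tilde B=B-m(s)x$ is negative at $x(s)$ and attains its minimum over $[0,x(s)]$ there. Write $F-m=(\tilde B-\tilde B(x(s)))'$ and integrate by parts against the increasing weight $(A-s)^{-1/2}$. This gives $m'>0$. So $f''>0$, and $f(A)$ is peaked. Keeping only $s>0$ in (16) also gives

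$$\int f(A)\,dx\ge4\sqrt2\int_0^HB\,a^{1/2}\,da.\tag{18}$$

To prove compactness, rescale a member of $\Sigma$ so that $\ell(A)=1$. Up to a constant, $A=G*N$ with $N=b\,[tf(A)+(1-t)A]$ and $b>0$. For a peaked function that vanishes at $L/2$, the integral is comparable to $\ell$. Thus $\int N\asymp1$.

Suppose that $M=N(0)$ is large, and put $r=M^{-1/2}$ and $\mu=\int_0^rN$. The logarithmic singularity of $G$ gives

$$1\lesssim H\lesssim\ln M,\qquad H-A(x)\lesssim Mx,\qquad 1+A(r)\gtrsim\mu\ln M .$$

By Lemma 2, $B\asymp-(G*G*N)'=\frac14\int_0^xN+O(x)$. Also $B\gtrsim x$ for $x\le L/4$. Hence $B\lesssim\min(1,\mu+x/r)$ everywhere, and $B\gtrsim\mu+x$ on $[r,L/4]$.

Equation (17) now gives $m\lesssim\mu M/(H-s)+1/r$ for $s\ge0$, and $m\lesssim\min(m(0),H/|s|)$ for $s<0$. By (16) and (18),

$$\frac{f(H)}{\int f(A)}\lesssim\frac{\mu M(\ln M)^{1/2}+M^{1/2}(\ln M)^{2}}{1+\mu^{5/2}(\ln M)^{3/2}}\lesssim\frac{M}{(\ln M)^{1/10}}.$$

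But $N/\int N$ is a convex combination of $f(A)/\int f(A)$ and $A/\int A$. So $M\lesssim M(\ln M)^{-1/10}+\ln M$, which bounds $M$.

Then $B\lesssim x$, so $m$ and $D$ are bounded. Together with (18), this bounds $b$ above and below, and it bounds $A$ in $H^2$. By homogeneity, $\Sigma$ is compact and stays away from zero.

To prove isolation, let fixed points $(A_n,t_n)$ converge to a point of $\Sigma$. They converge in $C^2$, so eventually $z_{A_n}>0$ and (16) and (17) apply. The even functions $F[A_n]$ are bounded in $C^{3/2}$. By (17), $m_n'$ is uniformly $O((H_n-s)^{-1/4})$ near the top level, at most logarithmic near $s=0$, and $O(1/|s|)$ at $-\infty$. It converges almost everywhere. Hence $f_n'$ and $f_n''$ converge uniformly and are eventually positive.

Thus $D_{t_n}$ is positive and nonincreasing on $(0,L/2)$. The function $z_{A_n}$ is a positive eigenfunction of the compact, positivity-improving operator $z\mapsto z_G\star(D_{t_n}z)$. It is therefore the limit of the normalized iterates of a constant. All these iterates are nonincreasing, so $A_n$ is peaked.

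The degree in an isolating neighborhood of $\Sigma$ is consequently independent of $t$. At $t=0$, the only member of $\Sigma$ is a multiple of $\cos\kappa x$. The derivative of $\mathcal N_0$ there has eigenvalues $5/2$ and $\hat G(n\kappa)/\hat G(\kappa)<1$ for $n\ge2$. The degree is $-1$. ∎

Localization comes from the convexity of $f$. Inner streamlines enclose a larger mean torque than outer ones, so weak parts of the vortex cannot sustain themselves.

**Lemma 4.** *For $L\ge L_0$, the fixed points of Lemma 3, shifted so that $A(L/2)=0$, satisfy (5) with $N=f(A)$.*

*Proof.* Here all constants are absolute. Rescale $A$ and $N$ so that $A(1)=1$, and rescale $m$ and $B$ so that (16), (18) and the first identity in (17) still hold. Then $A=G*N-a_0$ with $a_0\ge0$.

The function $-A'$ is the principal eigenfunction of $g\mapsto G*(Dg)$ on odd functions, with eigenvalue one. Hence $\langle g,G*g\rangle\le\int g^2/D$ for odd $g$. Take one period of a sine supported in $(-x,x)$. The bound $2\hat G\ge(1+k^2/3)^{-1}$ and Jensen's inequality give

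$$D(x)\le2+7/x^2.\tag{19}$$

By convexity, $N\le9A\le9$ for $x\ge1$. For $1\le x\le2$, the relation $A'=G*N'$ gives $-A'(x)\gtrsim\int_0^1(N-N(1))$. So $\int_0^1(N+A)\lesssim1$.

From $f'(1)\le9$ we get $m(0)\lesssim1$. Then (17) and (18) give

$$\int B\,da\lesssim\int N\,dx+m(0)I(0)\lesssim L .$$

Since $I(s)\ge L|s|^{1/2}$, it follows that $m(s)\lesssim1/|s|$ for $s<0$.

Suppose that $a\le1$ and $f'(a)\ge1$. This decay and the monotonicity of $m$ force $m(a)\gtrsim1$. With a large absolute constant $T$, (16) then gives

$$f''(a)\ge\frac{m(a)-m(-T)}{\sqrt{1+T}}\gtrsim1.\tag{20}$$

For $0<\delta<1$, let $x_\delta$ be the first point of $[1,L/2]$ at which $D\le2-\delta$, or $L/2$ if there is none. Beyond it, $N\le(2-\delta)A$. Integrate $A\le G*N$ against $\exp[\gamma_\delta(|x|-x_\delta)_+]$ with $\gamma_\delta$ small. Since $\int G=\frac12$ and $A$ is decreasing,

$$A(x)\le C_\delta\,x_\delta\,e^{-\gamma_\delta(x-x_\delta)},\qquad 1\le x\le L/2.\tag{21}$$

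It remains to show that $x_\delta$ is bounded, for some $\delta$ and all large $L$.

Otherwise there is a sequence of solutions with $L\to\infty$ and $x_\delta\to\infty$ for every $\delta$. Peakedness gives $|A'(x)|\le4/x$ for $x\ge2$. Using (21) at $\min(x_\delta+\sqrt{x_\delta},L/2)$, or $A(L/2)=0$, we find that $A(x_\delta)\to0$. By (19) and (20),

$$A(x)-A(x_\delta)\lesssim x^{-2}+\delta,\qquad1\le x\le x_\delta .$$

Also $N-N(x_\delta)\ge(2-\delta)(A-A(x_\delta))$ on $[0,x_\delta]$.

A subsequence therefore converges to a function $A$ and a measure $N$ on the line, with $N\ge2A$ and with both $O(x^{-2})$ at infinity. This decay forces $a_0\to0$, so $A=G*N$. Integration gives $N=2A$. Then $(1-2\hat G)\hat A=0$, so $A=0$. This contradicts $A\ge1$ on $(0,1)$. ∎

We now return to the full equations. As $C_1\to\infty$, the window (4) implies

$$w\to0,\qquad w^4\ll\nu\ll w^{7/2},\qquad J\ll w^{1/2},\tag{22}$$

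and $o(\cdot)$ refers to this limit. As in Ref. [10], we split $\omega=\zeta+\beta$, where $\zeta$ vanishes at the edges and $\beta$ enforces no slip. For symmetric $\zeta\in H^2\cap H^1_0$, put

$$X=w^{-1/2}\|\nabla\zeta\|,\qquad Z=w^{-5/2}\big(\|y\zeta_x\|+\nu\|\Delta\zeta\|\big).$$

We work in the ball $X+Z\le M_*$. Constants may depend on $M_*$ until it is chosen.

The mean of $\beta$ is the constant $\beta_0=-\frac12\int\zeta_0\,dy$. For $k\ne0$ we take

$$\beta_k=c_+e^{-\lambda_+(1-y)}+c_-e^{-\lambda_-(1+y)},\qquad\lambda_\pm=(k^2\pm ik/\nu)^{1/2}.$$

No slip requires that $\zeta_k+\beta_k$ be orthogonal to both functions $\sinh k(1\pm y)/\sinh2k$. The matrix of these two conditions is $\mathrm{diag}\,(\lambda_\pm+|k|)^{-1}+O(|\lambda|^{-2})$. They therefore determine $c_\pm$, and hence $\phi$. Equation (2) becomes

$$\mathbf u\cdot\nabla\zeta-\nu\Delta\zeta=J(T_1+T_2)-\varrho,\qquad\varrho=\mathbf u\cdot\nabla\beta-\nu\Delta\beta.\tag{23}$$

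A tilde will denote removal of the $x$-average. Put $A_\zeta=w^{-2}\tilde\phi(\cdot,0)$.

**Lemma 5.** *On the ball, $A_\zeta$ is bounded in $H^{7/4}$, and*

$$A_\zeta=w^{-2}\,G*\!\int\tilde\zeta\,dy+o(1)\ \text{ in }L^2,\tag{24}$$

$$\phi_x=w^2(\mathcal EA_\zeta)_x+o(w^2)\ \text{ uniformly},\qquad|\phi_y|\lesssim w^2+w^{1/2}|y|,\qquad\|\zeta_x\|=o(w^{1/2}).\tag{25}$$

*Equation (3) determines $\chi$. The right side of (23) equals $Jw^2F[A_\zeta]+e_1+e_2$, where $e_1$ has zero $x$-average and*

$$\|e_1\|\lesssim Jw^2,\qquad\|e_1(\cdot,y)\|\lesssim Jw^2\big(|y|^{1/2}+o(1)\big)\ \text{ for }|y|\le\tfrac12,\tag{26}$$

$$\|e_2\|=o(w^{5/2}),\qquad\|\rho e_2\|\lesssim\nu w.\tag{27}$$

*Proof.* For $k\ne0$, let $n_k=\int|\zeta_k|\,dy$ and $b_k=e^{-|k|/4}n_k+|k|^{-1/2}\|y\zeta_k\|$. The elementary inequalities

$$\|\zeta_k\|^2\le2\|y\zeta_k\|\|\zeta_k'\|,\qquad n_k^2\lesssim\|\zeta_k\|\|y\zeta_k\|\tag{28}$$

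give

$$\sum|k|^{3/2}n_k^2\lesssim w^4Z^{3/2}X^{1/2},\qquad\sum|k|^3b_k^2\lesssim w^4,\qquad\|\zeta_x\|^2+\sum k^4b_k^2\lesssim\frac{w^5}{\nu}=o(w).\tag{29}$$

The first constant here is independent of $M_*$. The no-slip conditions give $|c_\pm|\lesssim|\lambda|b_k$, so

$$\|\rho^j\partial_y^i\beta_k\|\lesssim b_k|\lambda|^{1/2+i-j},\qquad\nu^{-1/2}\lesssim|\lambda|\lesssim|k|\nu^{-1/2}.\tag{30}$$

The gradient of the Dirichlet Green function is $O(e^{-|k||y-y'|})$. Hence $|\nabla\phi_k|\lesssim n_k+b_k$ everywhere, and $|\nabla\phi_k|\lesssim b_k$ for $|y|\ge\frac12$. The corresponding $L^2$ bounds are smaller by a factor $|k|^{-1/2}$. The mean flow obeys $|\phi_0'|\lesssim w^{1/2}|y|\rho$.

The difference $\phi_k-\phi_k(0)E_k$ vanishes at $y=0,\pm1$ and has vorticity $\omega_k$ on each half of the film. By Hardy's inequality, the norm of its gradient is $\lesssim\|y\zeta_k\|+\|\rho\beta_k\|$. The same quantity bounds $\phi_k(0)-\hat G\int\zeta_k\,dy$, which gives (24). It also follows that $\phi_x-w^2(\mathcal EA_\zeta)_x=o(w^2)$ in $H^1$. This holds uniformly too, since the tails of $w^{-2}\sum(n_k+b_k)$ are uniformly small. We have proved (25) and the bound on $A_\zeta$.

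The operator $y\partial_x-\nu\Delta$ multiplies the two exponentials in $\beta_k$ by $ik(y\mp1)$. The mean flow contributes a smaller term of the same form. For the other terms of $\varrho$, use $|\tilde\phi_y|\lesssim w^2$ and $\sum\sup_y|k\phi_k/\rho|^2\lesssim w^4$. With (30) and Young's inequality in $k$,

$$\|\varrho\|\lesssim w^2\nu^{1/4}+w^4\nu^{-1/4}=o(w^{5/2}),\qquad\|\rho\varrho\|\lesssim w^2\nu^{3/4}+w^4\nu^{1/4}\lesssim\nu w .$$

For the charge, introduce the norms $[g]_p^2=\sum_k(1+k^2)\|g_k\|_{L^p(-1,1)}^2$. They satisfy $[gg']_2\lesssim[g]_\infty[g']_2$. The bounds above give

$$[\phi_y]_\infty+[\phi_x/\rho]_\infty=o(1),\qquad[W\phi_x]_2\lesssim w^2 .$$

Since $\rho\chi_k'$ extends by zero to an $H^1$ function, commuting $\Lambda$ with a smooth extension of $\rho$ gives $[\theta_x]_2+[\rho\theta_y]_2\lesssim[\Delta\chi]_2$.

Lemma 1 and a Neumann series now solve (3), with $[\Delta\chi]_2\lesssim w^2$. Consequently $T_1=O(w^2)$ both in $L^2$ and in $H^1(|y|<\frac12)$. Writing $\theta_y\chi_x=(\rho\theta_y)(\chi_x/\rho)$ shows that $\|T_2\|\lesssim w^4$.

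The right side of (3) is $Sw^2W(\mathcal EA_\zeta)_x+o(w^2)$ in $L^2$. Thus $T_1(\cdot,0)-w^2F[A_\zeta]$ is $o(w^2)$ in $H^{-1/2}$. It is $O(w^2)$ in $H^{1/2}$, and hence $o(w^2)$ in $L^2$. Take $e_1=J(T_1-w^2F[A_\zeta])$ and $e_2=JT_2-\varrho$. ∎

To finish the proof of the theorem, we deform (23) into the averaged problem. Given $\zeta$ in the ball, $A\in\overline{\mathcal U}$ and $t\in[0,1]$, let $\mathbf u^t$ be the flow with stream function

$$\tfrac12y^2-w^2A(x)-t\,[\phi(x,y)-\phi(x,0)].$$

Let $\zeta^*\in H^2\cap H_0^1$ solve the linear problem

$$\mathbf u^t\cdot\nabla\zeta^*-\nu\Delta\zeta^*=Jw^2F[A]+t(e_1+e_2).\tag{31}$$

Consider the map

$$(\zeta,A)\mapsto\big(\zeta^*,\ tA_\zeta+(1-t)\mathcal N(A)\big).\tag{32}$$

It preserves the symmetry. For fixed parameters it is continuous and compact, because the data of (31) depend continuously on $\zeta\in H^{3/2}$ and $A\in C^1$. At $t=1$ its fixed points have $A=A_\zeta$ and solve (2) and (3). We must exclude fixed points on the boundary of its domain.

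Consider first the boundary of the ball. In the next three paragraphs, $C$ is independent of $M_*$. At a fixed point, $tA_\zeta=A-(1-t)\mathcal N(A)$ is bounded in $\mathcal A$ by $C$. By (25), the transverse velocity is then at most $Cw^2$. With (22) and (25)–(27), the function $g=y\zeta_x-\nu\Delta\zeta$ obeys $\|g\|\le w^{5/2}(CX+o(1))$.

On the other hand,

$$\|g\|^2=\|y\zeta_x\|^2+\nu^2\|\Delta\zeta\|^2+2\nu\langle\zeta_x,\zeta_y\rangle .$$

Multiplying $\nu\|\zeta_k'\|^2\le\|g_k\|\|\zeta_k\|$ by the first inequality in (28) bounds the cross term by $4\|g\|\|y\zeta_x\|$. Therefore $Z\le CX+o(1)$.

Now test (31) with $\zeta$. The left side is $Jw^4X^2$. By (29), the first term on the right contributes at most $CJw^4Z^{3/4}X^{1/4}$. By (28), $\int\|\tilde\zeta(\cdot,y)\|dy\lesssim w^2$, and also $\|y\tilde\zeta\|\lesssim w^{5/2}$. Hence $e_1$ contributes $o(Jw^4)$. So does $e_2$, by (27) and Hardy's inequality. Thus $X^2\le CZ^{3/4}X^{1/4}+o(1)$, and $X+Z\le C$. We choose $M_*$ larger than this constant.

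For the boundary of $\mathcal U$, take any sequence of fixed points $(\zeta_n,A_n,t_n)$ in the limit (22). The $A_n$ are bounded in $H^{7/4}$, so we may assume that $A_n\to A$ in $\mathcal A$. By (25), the stream functions divided by $w^2$, which we call $\Psi_n(x,Y)$, converge in $C^1_{\rm loc}$ to $\Psi=Y^2/2-A$.

Put $\Xi_n=w^{-1}\zeta_n(x,wY)$. The functions $\partial_Y\Xi_n$, $w\partial_x\Xi_n$, $Y\partial_x\Xi_n$ and $\tilde\Xi_n$ are bounded in $L^2$. After subtracting constants, a subsequence converges weakly to some $\Xi$ in $L^2_{\rm loc}$. On bounded sets, (31) reads

$$\partial_Y\Psi_n\,\partial_x\Xi_n-\partial_x\Psi_n\,\partial_Y\Xi_n=J\big[(\partial_Y^2+w^2\partial_x^2)\Xi_n+F[A]+o(1)\big],\tag{33}$$

with the error measured in $L^2$. Since $J\to0$, the limit obeys $Y\Xi_x+A'\Xi_Y=0$.

Near each regular streamline, therefore, $\Xi=\Omega(-\Psi)$ for some function $\Omega$. On a closed streamline, the upper and lower arcs carry the same $\Omega$ because $\Xi_Y\in L^2$. For the two open streamlines of a given level, this follows from the symmetry.

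Let $h$ be a smooth function that varies only near a regular level of $\Psi$ and vanishes above it. Test (33) with $h(\Psi_n)$, restricted to the region bounded by that closed streamline or pair of open streamlines. The left side vanishes exactly. Dividing by $J$ and passing to the limit gives

$$\iint\Xi_Y\,Y\,h'(\Psi)\,dx\,dY=\iint F[A]\,h(\Psi)\,dx\,dY .$$

Since $h'$ is arbitrary, $\Omega'=m$, with $m$ as in (14). Critical levels have measure zero, so $\Xi_x=A'm$ almost everywhere.

The bound on $Y\partial_x\Xi_n$ controls large $|Y|$. Hence $\int\tilde\Xi_n\,dY$ converges weakly to a function $N$ with $N'=DA'$. By (24) and the $H^{7/4}$ bound, $A_{\zeta_n}\to\mathcal N(A)$ in $\mathcal A$. The second component of (32) now gives $A=\mathcal N(A)$, so $A\notin\partial\mathcal U$.

For large $C_1$, the homotopy (32) thus has no boundary fixed points. At $t=0$ the map does not depend on $\zeta$, and its degree is that of Lemma 3, namely $-1$. A fixed point therefore exists at $t=1$. It depends on $x$, since $0\notin\mathcal U$. This proves (ii). The same limiting argument at $t=1$, with Lemmas 3 and 4, proves (iii). ∎

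Localized patterns are often explained by the pinning of fronts between a uniform state and a periodic one [13]. The authors of Ref. [4] doubted that this picture applied to their vortices, and the present construction does not use it. Its closest physical relative is the subcritical baroclinic instability of accretion discs [14,15], in which buoyancy and thermal relaxation amplify a vortex in a stable shear. The torque acting here is the electrical counterpart of that mechanism.

The thin-layer scaling comes from the theory of nonlinear critical layers [16], and testing with first integrals is a standard method for strong drifts [17]. Inviscid steady vortices near Couette flow are also known, both periodic [18] and isolated [19]. In those constructions the vorticity profile is at one's disposal. Here viscosity and the electric field select it through (14), and the selected profile has the convexity that localizes the vortex.

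The theorem has definite limits. It treats the narrow gap with $\mathcal P=S/\mathcal Re$ small, whereas Ref. [4] used $\alpha\approx0.5$, $\mathcal P>10$ and $\mathcal Re<1$. Our vortices turn with the vorticity of the shear, while the simulated ones were reported to turn with the inner electrode. We do not claim that the two lie on one branch. The bound (5) concerns the vortex, and not the electric potential or the small $x$-independent change in the shear. We have not computed the constants or determined the stability of the vortices. Their amplitude $w^2$ falls as $\mathcal R$ rises, which suggests that they are unstable thresholds for finite-amplitude convection.

In conclusion, the equations of sheared electroconvection in a narrow gap have exact solutions that consist of a single, exponentially localized vortex per period. These solutions coexist with a linearly stable conduction state, at a ratio $\mathcal R/\mathcal R_c$ that can be made arbitrarily small. Linear theory therefore does not give the lowest voltage at which steady convection is possible in a sheared film. The one-dimensional problem (14)–(15) offers a starting point for continuing these vortices toward experimental parameters.
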